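\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\mech}{\mathrm{mech}}
\newcommand{\acc}{\mathrm{acc}}

\title{Pricing Partial Information in Search\\ with Nonobligatory Inspection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform that sells exact reports on $n$ alternatives at static fees may collect only about a $1/\ln n$ share of the value of its information. We show that this logarithmic loss disappears when the platform chooses what its reports say, even though each report still concerns a single alternative and has a fixed fee. For all independent priors, one report per alternative earns a third of the information surplus, and several reports earn half. For identical priors they earn all of it. Static fees also compete with arbitrary interactive mechanisms when the buyer has private preferences. They give a $4$-approximation under a private outside option. Under independent private tastes and a safe default, the better of static fees and an access fee is a $6$-approximation. For correlated values, the worst-case loss remains $\Theta(\log n)$ however the reports are designed.
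\end{abstract}

\section{Introduction}

When software agents shop on behalf of users, a platform can charge for the information that they consult. The simplest way to do so is a price list, in which each report describes one supplier and has one fee. The buyer purchases reports one at a time and finally selects a supplier, possibly one about which he has learned nothing. This is search with \emph{nonobligatory inspection}~\cite{doval,bk}, with the inspection costs set by a revenue-maximizing seller~\cite{ccdh,zlw}.

How much does the seller lose by using a price list? The natural benchmark is the \emph{information surplus} $\Delta$, the amount by which full information improves the buyer's expected choice. Zhang, Liu, and Wang~\cite{zlw} show that adaptive fees collect all of $\Delta$, whereas static fees can lose a factor of $(1+o(1))\ln n$, even for identical priors. They obtain a constant share, $\Delta/3$, for two-point priors. In their model every report reveals an exact value. They name partial disclosure and correlated values as directions that would clarify the scope of their guarantees.

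Exact reports are a strong restriction, because a platform decides what it publishes. It can sell a pass/fail certificate in place of a score, or a first look followed by closer ones. We let the seller design the reports and keep the other restrictions of a price list. No report may combine information about different alternatives, no fee responds to the search, and the buyer may purchase any subset of the reports in any order.

\subsection{Results and approach}

Our main result is that static fees then earn a constant share of the surplus for \emph{all} independent priors. Table~\ref{tab:results} lists the guarantees.

\begin{table}[t]
\centering
\caption{Static fees on designed reports for $n$ alternatives. With exact reports, the worst-case share of $\Delta$ is $(1+o(1))/\ln n$ in both of the first two rows~\cite{zlw}.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.12}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{.25\textwidth}>{\raggedright\arraybackslash}X@{}}
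\toprule
\textbf{Setting} & \textbf{Main results}\\
\midrule
Independent priors & One report per alternative earns $\Delta/3$ (Theorem~\ref{thm:third}).\newline Several reports per alternative earn $\Delta/2$ (Theorem~\ref{thm:half}).\\
\addlinespace[4pt]
Identical priors & Several reports per alternative earn $\Delta$ (Theorem~\ref{thm:full}).\\
\addlinespace[4pt]
Private outside option & Static fees are a $4$-approximation to the optimal mechanism, and are optimal if that option is always the default (Theorem~\ref{thm:outside}).\\
\addlinespace[4pt]
Private tastes, safe default & The better of static fees and an access fee is a $6$-approximation to the optimal mechanism (Theorem~\ref{thm:tastes}).\\
\addlinespace[4pt]
Correlated values & The worst-case share of $\Delta$ is $\Theta(1/\log n)$ (Theorem~\ref{thm:corr}).\\
\bottomrule
\end{tabularx}
\end{table}

Computing the buyer's response to given fees is NP-hard in general~\cite{fll}, so we reason only about where his search can end. With one report per alternative, we post fees under which he stops only after buying the report on his best blind choice, finding a high value elsewhere, or exhausting the other reports. Each of these endings accounts for a payment of $\Delta/3$ (Theorem~\ref{thm:third}). When the best blind choice is riskless, the design problem is exactly an optimal stopping problem, and the tight share is about $0.745$ (Proposition~\ref{prop:stopping}).

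Several reports let the seller charge for an alternative in installments. Each installment tests for a few values and costs what a positive answer is expected to gain. For identical priors, we test the highest and lowest remaining values together, in proportions that leave the posterior mean unchanged after a miss. The buyer is then willing to continue until he has found the best alternative, and he pays the whole surplus on the way (Theorem~\ref{thm:full}). In particular, the static--adaptive gap vanishes on the exponential instance that attains it in~\cite{zlw}. For heterogeneous priors we obtain half of the surplus (Theorem~\ref{thm:half}), and we show that full extraction can be impossible.

Without private information, an access fee also extracts the surplus. Once buyers differ, an access fee can be arbitrarily worse than static fees, and the relevant benchmark is the optimal mechanism. Descending tests let the seller act as if she owned the alternatives and posted quality-dependent prices on them. This gives constant-factor guarantees against all interactive mechanisms, including for a buyer with $n$ private parameters (Theorems~\ref{thm:outside} and~\ref{thm:tastes}).

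Independence cannot be dropped. If the frequency of good alternatives is itself uncertain, the buyer can run his search on a random sample and invent the remaining reports. This deviation restores the logarithmic loss for every design (Theorem~\ref{thm:corr}).

\subsection{Related work}

Chawla, Christou, Dang, and Huang~\cite{ccdh} introduced the pricing of inspections in Pandora's box~\cite{weitzman}. They and Zhang, Liu, and Wang~\cite{zlw} hold the information structure fixed. We use their decomposition of the surplus and their pricing of two-point reports against a blind reserve. For two-point priors, \cite{ccdh} also obtain $\Delta/2$ with fees that depend on disclosed values. Our accounting of fees as outcome-dependent charges follows Kleinberg, Waggoner, and Weyl~\cite{kww}, who also use a descending clock to coordinate search. Our threshold arguments are in the style of prophet inequalities~\cite{sc,chms}.

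The closest work on selling designed signals to a searcher is by Mekonnen, Murra-Anton, and Pakzad-Hurson~\cite{mmp}. Their seller extracts the surplus from a stationary search without recall, offering a new contract in each period. In our model the buyer directs the search, has recall, and sees all fees in advance. Information design with exogenous inspection costs is studied in~\cite{ss,dfqw}. In particular, Sato and Shirakawa~\cite{ss} use signals that make the searcher indifferent among orders. Selling information in pieces appears in~\cite{hs}, and Haghpanah, Lin, and Siegel~\cite{hls} use tests that skim values from the top to sell evidence for disclosure to a market.

Optimal mechanisms for selling information are studied in~\cite{bkp,bbs}, and selling only complete information is not a constant approximation in general~\cite{bcvz}. With one private parameter and a binary action, optimal mechanisms use threshold recommendations~\cite{es,lsx}. Our one-parameter upper bound is a standard argument of this kind (see also~\cite{mr}), and our contribution there is the implementation by separate static fees. Theorem~\ref{thm:tastes} is an analogue for information of the separate-or-bundle theorems for goods~\cite{bilw,rw}. Its proof adapts the decomposition into a favorite item and the rest from~\cite{cdw}.

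\medskip
\noindent\textbf{Organization.}\enspace
Section~\ref{sec:model} defines designed reports. Sections~\ref{sec:one} and~\ref{sec:many} treat one and several reports per alternative, Section~\ref{sec:private} adds private preferences, and Section~\ref{sec:corr} treats correlation. Section~\ref{sec:discussion} lists what remains open. Supporting proofs are in the appendices.

\section{Model and benchmarks}
\label{sec:model}

There are $n\ge2$ alternatives. Their values $X_1,\dots,X_n$ have commonly known finite-support priors with means $\mu_i$, and are independent except in Section~\ref{sec:corr}. Before search, the seller posts a \emph{catalog}. For each $i$, it lists finitely many finite-valued reports and a nonnegative fee for each. The reports on $i$ are functions of $X_i$ and of a random seed used for that alternative alone. Seeds are independent of each other and of the values. This matters, because a shared seed would let the seller bundle all alternatives by secret sharing.

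The risk-neutral buyer purchases reports adaptively and then selects one alternative, which is worth its posterior mean. He maximizes expected selected value less expected fees. As in~\cite{ccdh,zlw}, ties favor the seller, so a revenue lower bound requires only one optimal policy that pays enough. Appendix~\ref{app:model} shows that a small discount removes the reliance on ties, and that our shares of $\Delta$ extend to all finite-mean priors.

Let $\OPT_{\cat}$ be the supremum of revenue over catalogs. Let $\OPT_1$ be the supremum with at most one report per alternative, and $\OPT_{\st}$ the supremum when each such report must be exact, as in~\cite{zlw}. The buyer can secure $\mu_*=\max_i\mu_i$ for free, so
\[
\OPT_{\st}\le\OPT_1\le\OPT_{\cat}\le\Delta:=\E[\max_iX_i]-\mu_*.
\]
The upper bound $\Delta$ is also the optimal adaptive revenue~\cite{zlw}. Our guarantees in terms of $\Delta$ are trivial when $\Delta=0$, so their proofs assume $\Delta>0$.

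Adding a constant to all values changes no decision. We therefore allow negative values and normalize so that
\[
\mu_1=0\ge\mu_j\quad(j\ge2).
\]
We call alternative $1$ the \emph{default} and the others \emph{challengers}, and write $Y=\max_{j\ge2}X_j$ and $y^+=\max\{y,0\}$. Define
\[
\Phi(y)=\E[\max\{y,X_1\}],\qquad v(y)=\Phi(y)-y^+.
\]
Thus $v(y)$ is the value of learning $X_1$ when the best other option is worth $y$. It equals $\E[(y-X_1)^+]$ for $y\le0$ and $\E[(X_1-y)^+]$ for $y\ge0$. Hence $v$ is continuous, nondecreasing up to $0$, nonincreasing after $0$, and zero for large $|y|$. The decomposition of~\cite{ccdh,zlw} reads
\begin{equation}
\Delta=\E[\Phi(Y)]=\E[Y^+]+\E[v(Y)].
\label{eq:split}
\end{equation}

\section{One report per alternative}
\label{sec:one}

We begin with the smallest change to the model of~\cite{zlw}. Each alternative still has at most one report and one fee, but the report may be coarse.

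\begin{theorem}[A constant share for all independent priors]
\label{thm:third}
For all independent priors, $\OPT_1\ge\Delta/3$. A catalog with this revenue can be computed in polynomial time from explicit rational priors. Each of its reports is either exact or a pass/fail threshold test.
\end{theorem}

We use one of two catalogs, depending on the upside of the default. If it is small, the seller withholds the default's report and sells pass/fail reports on the challengers. The following lemma is the reserve scheme of~\cite{ccdh,zlw} applied to such reports.

\begin{lemma}[Pass/fail reports]
\label{lem:pass}
Offer no report on the default. For each $j\ge2$, fix $\tau_j\ge0$ and sell the indicator of $X_j>\tau_j$ for $\E[X_j\one\{X_j>\tau_j\}]$. For any fixed order, it is optimal to buy reports in that order and select the first challenger that passes, or the default if none does.
\end{lemma}

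\begin{proof}
The decision to buy a report is independent of its outcome. Expected fees therefore equal the expected sum of the posterior means of the challengers seen to pass. These means are positive, and all other posterior means are at most $0$. So every policy has utility at most $0$, and the stated policy has utility exactly $0$.
\end{proof}

If the default's upside is large, its report stays valuable against a wide range of competing values, and its fee acts much like an access fee. The buyer avoids that fee only when the challengers turn out very well or very badly. In either event he has already paid for them.

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Let $T=\Delta/3$. In each case below, $x_j$ is the probability that the chosen optimal policy buys report $j$.

\emph{Case 1: $v(T)<T$.} Put $e_j=\E[(X_j-T)^+]$. Since $3T=\E[\max_iX_i]\le T+v(T)+\sum_{j\ge2}e_j$, we have $\sum_{j\ge2}e_j\ge T$. Apply Lemma~\ref{lem:pass} with every $\tau_j=T$, and let $b$ be the probability that no challenger passes. Then $x_j\ge b$, and revenue is
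\[
\sum_{j\ge2}x_j\bigl(T\,\Prb[X_j>T]+e_j\bigr)\ge T(1-b)+bT=T.
\]

\emph{Case 2: $v(T)\ge T$.} Make all reports exact. Charge $T$ for report $1$ and $p_j=\E[\psi(X_j)]$ for report $j\ge2$, where
\begin{equation}
\psi(y)=\max\{y^+,\ \Phi(y)-T\}.
\label{eq:psi}
\end{equation}
This is the payoff from holding a value $y$ together with the default and the option to buy its report. Take an optimal policy that stops only when no purchase is optimal. We claim that whenever it stops, at least one of the following holds:
\begin{enumerate}
\item[(a)] it has bought report $1$;
\item[(b)] it has seen a challenger's value above $T$;
\item[(c)] it has bought every challenger's report.
\end{enumerate}
Suppose (a) fails, and let $y$ be the largest posterior mean of a challenger. Buying report $1$ is not optimal, so $v(y)<T$. As $v\ge T$ on $[0,T]$, either $y>T$ or $y<0$. The first possibility gives (b). In the second, stopping is worth $0$. Any remaining report $j$ would yield at least $\E[\psi(X_j)]-p_j=0$ and would be optimal to buy. So none remains, and (c) holds.

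Now write $p_j=T\,\Prb[X_j>T]+e_j$, with $e_j=\E[\psi(X_j)-T\one\{X_j>T\}]$. By~\eqref{eq:psi}, we have $\psi(y)-T\one\{y>T\}\ge(\Phi(y)-2T)^+$. Thus $e_j\ge0$ and
\[
\sum_{j\ge2}e_j\ge\E[\Phi(Y)]-2T=T.
\]
By independence, $\sum_jx_j\Prb[X_j>T]$ is the expected number of challengers seen to exceed $T$, which is at least $\Prb[\mathrm{(b)}]$. Also $x_j\ge\Prb[\mathrm{(c)}]$ for each $j\ge2$. Revenue is therefore at least $T(\Prb[\mathrm{(a)}]+\Prb[\mathrm{(b)}]+\Prb[\mathrm{(c)}])\ge T$.

The distribution function of $\max_iX_i$ is the product of the marginal ones, so $\Delta$ and all fees are computable exactly in polynomial time.
\end{proof}

For a riskless default we can identify the optimum. In the \emph{order-selection} problem, a gambler observes independent nonnegative rewards in an order of his choice, and may accept one reward at the moment he sees it. The worst-case ratio of his optimal value to the expected maximum is the Hill--Kertz constant $\Gamma\approx0.7454$. The upper bound is from~\cite{hk,kertz}, and the matching lower bound is from~\cite[Theorem~6.2]{pt} and~\cite{sharp1,sharp2}.

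\begin{proposition}[Optimal design with a riskless default]
\label{prop:stopping}
If $X_1$ is deterministic, then $\OPT_1$ equals the optimal order-selection value for the rewards $X_2^+,\dots,X_n^+$. The infimum of $\OPT_1/\Delta$ over these instances is $\Gamma$.
\end{proposition}

The proof is in Appendix~\ref{app:limits}. To guarantee more than $\Gamma$, the seller needs more than one report per alternative.

\section{Several reports per alternative}
\label{sec:many}

\begin{theorem}[Full extraction]
\label{thm:full}
If the priors are identical, or if the default is deterministic, then some catalog earns exactly $\Delta$.
\end{theorem}

\begin{theorem}[Half of the surplus]
\label{thm:half}
For all independent priors, some catalog earns at least $\Delta/2$. The same catalog still earns $\Delta/2$ if the buyer also has an outside option of any deterministic value $\theta\le0$.
\end{theorem}

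Both constructions are explicit and use at most one more report per alternative than it has support points.

\subsection{Series of tests}

A \emph{series} for alternative $i$ is a list of disjoint events $E_1,\dots,E_k$ determined by $X_i$ and its seed. Test $r$ reveals $X_i$ if $E_r$ occurs, which we call a \emph{hit}, and otherwise reports a \emph{miss}. The tests of one alternative must be bought in order, and different series may be interleaved freely. A catalog has no ordering rule, but it can reproduce one by masking each test with keys contained in the earlier tests (Lemma~\ref{lem:order}). We may therefore work with series.

We set fees through a \emph{charge} function $\psi_i\ge0$. The fee of test $r$ is the fixed number
\[
\E\bigl[\psi_i(X_i)\one_{E_r}\bigm|\text{none of }E_1,\dots,E_{r-1}\bigr].
\]
Tests that follow a hit in the same series are useless, and we ignore them. By independence, every other test costs exactly its expected charge given the buyer's history. Under any policy, we may thus compute utility and revenue as if the buyer paid $\psi_i(X_i)$ at each hit and nothing at a miss.

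A \emph{descending series} has a cutoff at least $\mu_i$. The support points above the cutoff are \emph{offered}, and the series tests the events $\{X_i=x\}$ for the offered points $x$ in decreasing order. Each miss lowers the posterior mean. The next lemma allows known additive tastes $\theta_j$, which are zero until Section~\ref{sec:private}.

\begin{lemma}[Descending tests act as posted prices]
\label{lem:desc}
Suppose the buyer has a fallback of mean $b$ on which no report is sold. Each other alternative $j$ is worth $\theta_j+X_j$, where $\theta_j+\mu_j\le b$, and has a descending series. Suppose the \emph{net value} $\theta_j+x-\psi_j(x)$ is nondecreasing in the offered point $x$. Then it is optimal to buy the tests of net value at least $b$ in decreasing order of net value, with ties in decreasing order of $x$, and to select the first hit, or the fallback if there is none.
\end{lemma}

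\begin{proof}
An alternative without a hit has posterior mean at most $b$. Under any policy, the selected posterior mean less all charges is therefore at most
\[
\max\bigl\{b,\ \max_{j:\,X_j\text{ offered}}\bigl(\theta_j+X_j-\psi_j(X_j)\bigr)\bigr\}.
\]
The stated policy respects the order of each series and attains this bound for every realization.
\end{proof}

\subsection{Full extraction}

Give each challenger a descending series with cutoff $0$ and charge $\psi(x)=x$, and sell nothing about the default. By Lemma~\ref{lem:desc}, the buyer finds the best challenger whenever its value is positive, and
\begin{equation}
\text{revenue}\ge\E[Y^+].
\label{eq:dutch}
\end{equation}
With identical priors, the buyer also gains from ranking values that are below the mean. We sell this information by attaching a test for a low value to each test for a high value.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
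If the default is deterministic, then $\Delta=\E[Y^+]$ and~\eqref{eq:dutch} applies.

Suppose the priors are identical, and let $\nu_1$ be the common law, which has mean $0$. Given a measure $\nu_r$ with first moment $0$ and some mass off $0$, let $l_r<0<h_r$ be its extreme support points. Remove mass $a/h_r$ from $h_r$ and mass $a/|l_r|$ from $l_r$, with $a$ as large as possible, and call the remainder $\nu_{r+1}$. It again has first moment $0$, and it has fewer support points. The process ends with a measure that has no mass off $0$.

Give every alternative a series in which $E_r$ carries the mass removed in step $r$, using the seed to split atoms. Set $\psi(x)=x^+$. An alternative without a hit has posterior mean $0$, and a hit at $x$ has net value $x-x^+\le0$. So no policy has positive utility.

Consider the following policy. In round $r$, test the surviving alternatives one by one. Select an alternative at once if it hits $h_r$, and discard it if it hits $l_r$. If only one survivor remains, select it without further tests. If the rounds run out, select any survivor. This policy has utility $0$, so it is optimal.

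During round $r$, every survivor has value in $[l_r,h_r]$ and every discarded alternative has value at most $l_r$. After the last round, all survivors have value $0$. The policy therefore always selects a best alternative. Its expected payment is its expected selected value less its utility, which is $\Delta$.
\end{proof}

\subsection{Half of the surplus for heterogeneous priors}

By~\eqref{eq:split} and~\eqref{eq:dutch}, descending tests leave only $\E[v(Y)]$ uncollected. When that term is large, we again use the default's report as an access fee. Each challenger is first screened for the values that would make this report worth buying. A buyer who finds none of them goes on to buy descending tests.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $T=\Delta/2$, $t=\max_{j\ge2}\mu_j$, and $I=\{y:v(y)\ge T\}$. If $I$ is empty, then $\E[Y^+]>T$ by~\eqref{eq:split}, and~\eqref{eq:dutch} suffices. Otherwise $I=[\ell,g]$, with $\ell\le0\le g$ and $v(g)=T$. If $t\in I$, sell only the exact report on the default, at fee $T$. It is bought, because $v(t)\ge T$. An outside option $\theta\le0$ is dominated in the first case. In the second it replaces $t$ by $\max\{t,\theta\}$, which is also in $I$.

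Assume from now on that $t<\ell$. Sell the exact report on the default at fee $T$. Give each challenger a series that starts with a \emph{screening test} for the event $X_j\in I$ and continues with \emph{descending tests} for its support points above $g$. Use the charge~\eqref{eq:psi}, which equals $\Phi(x)-T$ on $I$ and $x$ above $g$. Every tested value exceeds $\mu_j$, so misses weakly lower the posterior mean. Let $V(h)$ be the optimal continuation utility in state $h$, and let $z(h)$ be the payoff from stopping. Both take account of any outside option $\theta\le0$.

\emph{Step 1: after a descending hit, stopping is optimal.} In such a state $z(h)>g\ge0$. Since $T=\E[(X_1-g)^+]$, we may account for report $1$ by the charge $(X_1-g)^+$. Net of its own charge, any value revealed later is then at most $g$. Every other posterior mean stays at most $z(h)$.

\emph{Step 2: descending tests can wait.} Consider states without a descending hit. Write $h'\preceq h$ if $h'$ arises from $h$ by further descending misses. We prove two statements together, by induction on the number of reports not yet bought at $h'$:
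\begin{enumerate}
\item[(i)] if $V(h')>0$, then no descending test is optimal at $h'$;
\item[(ii)] $V(h')\le V(h)$ whenever $h'\preceq h$.
\end{enumerate}
For (i), consider a descending test for a value $x>g$. A hit has positive probability, and by Step~1 it gives net payoff $(z(h')-x)^+<V(h')$. A miss leads to a state $h''\preceq h'$, where $V(h'')\le V(h')$ by induction. So the test is strictly suboptimal.

For (ii), suppose first that $V(h')\le0$. From $h$, buy the tests that separate it from $h'$, stopping at any hit. This either gives a net payoff of at least $0$ or reaches $h'$. Suppose instead that $V(h')>0$. By (i), an optimal action at $h'$ is to stop, to buy report $1$, or to screen a challenger. Stopping is worth at least as much at $h$. The other two actions have the same fee and outcome distribution at $h$, and lead to states again related by $\preceq$. The induction hypothesis applies to those states.

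\emph{Step 3: payments.} Let the buyer start by purchasing report $1$ or a screening test for as long as one of these is optimal. If he buys report $1$, he has paid $T$, and he continues optimally. Otherwise he reaches a state $h$ where neither kind of purchase is optimal and where only screening tests have been bought.

Let $y\le g$ be the best posterior mean at $h$ among the options other than the default, so that $z(h)=y^+$. We have $V(h)=y^+$. This follows from (i) if $V(h)>0$, and from $0\le y^+\le V(h)$ otherwise. Report $1$ is not optimal, so $v(y)<T$, and hence $y<\ell$. Thus no screening test has hit, and $V(h)=0$. Screening a further challenger, buying report $1$ after a hit, and taking the default after a miss would yield at least $0$. Such a purchase would be optimal, so every challenger has already been screened.

From $h$, let the buyer purchase descending tests in decreasing order of value and select the first hit, or else the default. This yields $0$, so it is optimal. Conditional on reaching $h$, his expected total payment is
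\[
\sum_{j\ge2}\E\bigl[(\Phi(X_j)-T)\one\{X_j\in I\}\bigr]
+\E\bigl[Y\one\{Y>g\}\bigm|X_j\notin I\text{ for all }j\ge2\bigr].
\]
The conditioning preserves independence and weakly raises the probability of each value above $g$. The second term is therefore at least $\E[Y\one\{Y>g\}]$. The first is at least $\E[(\Phi(Y)-T)\one\{Y\in I\}]$. Finally, $\Phi(x)-T$ is negative for $x<\ell$ and is less than $x$ for $x>g$. The payment is thus at least $\E[\Phi(Y)]-T=T$.
\end{proof}

Some loss is unavoidable with heterogeneous priors, as Appendix~\ref{app:limits} shows.

\begin{proposition}[Full extraction can fail]
\label{prop:nofull}
There are two independent two-point priors for which $\OPT_{\cat}<\Delta$.
\end{proposition}

\section{Private preferences}
\label{sec:private}

The buyer now has a private type $\theta$, drawn independently of the values from a known finite-support distribution. Revenues are averaged over types. Let $\OPT_{\mech}$ be the optimal revenue of a seller who knows all the values and commits to an arbitrary interactive protocol, with messages and payments that may depend on all of them. This includes bundles, menus of experiments, and adaptive fees. Our upper bounds use only two facts: each type can decline to participate, and each type can imitate another, including its final selection.

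\begin{theorem}[A private outside option]
\label{thm:outside}
Suppose the buyer may also take an outside option of private value $\theta$. For all independent priors, $\OPT_{\mech}\le4\,\OPT_{\cat}$. If $\theta\ge\mu_*$ for every type, then $\OPT_{\mech}=\OPT_{\cat}$.
\end{theorem}

An \emph{access fee} is a single price for learning all the values. Let $\OPT_{\acc}$ be its optimal revenue. The next theorem does not use the normalization $\mu_1=0$.

\begin{theorem}[Private tastes]
\label{thm:tastes}
Suppose alternative $j$ is worth $\theta_j+X_j$, where the private tastes $\theta_1,\dots,\theta_n$ are independent. Suppose the buyer has an outside option of value $0$, and $\theta_j+\mu_j\le0$ for all $j$ and all types. Then
\[
\OPT_{\mech}\le2\,\OPT_{\cat}+4\,\OPT_{\acc}.
\]
\end{theorem}

An access fee alone gives no constant guarantee in either setting. Take one risky alternative on $\{0,\dots,L+1\}$ with $\Prb[X\ge k]=2^{-k}$. Let the outside option equal $\theta\in\{1,\dots,L\}$ with probability $c2^\theta$, or equivalently let the taste be $-\theta$. Type $\theta$ values full information at less than $2^{-\theta}$, so an access fee earns at most $2c$. A descending series with cutoff $1$ and charge $1$ collects $2^{-\theta-1}$ from type $\theta$, and $cL/2$ in total.

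\subsection{One private parameter}

Let $w$ be a finite-support random variable, and let $K$ be a subset of its support. The monopoly revenue from selling a good worth $w+z$ to the types in $K$ is
\[
\Pi_K(z)=\max_{s\in K}\,(s+z)^+\,\Prb[w\in K,\ w\ge s],
\]
with $\Pi_\varnothing=0$. It is positive exactly when $z>-\max K$. For such $z$, let $s(z)$ be a maximizer. Adding the optimality inequalities at two points shows that $s(z)$ is nonincreasing. The \emph{monopoly charge} $z+s(z)$ therefore leaves a net value that is nondecreasing in $z$, as Lemma~\ref{lem:desc} requires. The matching upper bound is proved in Appendix~\ref{app:screen}.

\begin{lemma}[One-parameter bound]
\label{lem:screen}
Let $Z$ be a finite-support random variable. For each $s\in K$, let $A_s$ be an event, and put $x(s)=\Prb[A_s]$ and $q(s)=\E[Z\one_{A_s}]$. Suppose $u:K\to[0,\infty)$ satisfies $u(s')\ge u(s)+(s'-s)x(s)$ for all $s,s'\in K$. Then
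\[
\sum_{s\in K}\Prb[w=s]\bigl(sx(s)+q(s)-u(s)\bigr)\le\E[\Pi_K(Z)].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
Normalize $\mu_*=\mu_1=0$ and let $M=\max_iX_i$, so that $\Delta=\E[M]$. Fix a mechanism, and let $U(\theta)\ge\theta^+$ be the utility of type $\theta$.

\emph{Types $\theta\ge0$.} Put $w=-\theta$, let $K$ be the nonpositive part of its support, and set $u(w)=U(\theta)-\theta$. Let $A_w$ be the event that this type does not take the outside option, and let $Z=M$. Imitation gives the hypothesis of Lemma~\ref{lem:screen}, and the type's expected payment is at most $wx(w)+q(w)-u(w)$. These types contribute at most $\E[\Pi_K(M)]$.

To attain this, give every alternative a descending series with cutoff $-\max K$ and the monopoly charge. By Lemma~\ref{lem:desc} with $b=\theta$, the buyer tests in decreasing order of value. He is charged $M+s(M)$ exactly when $M$ is offered and $w\ge s(M)$. The catalog earns at least $\E[\Pi_K(M)]$, which also proves the second assertion.

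\emph{Types $\theta<0$.} Now put $w=\theta$, let $K$ be the negative part of its support, and set $u=U$. Let $A_w$ be the event that this type takes the outside option, and let $Z=-X_1$. Since $M\ge X_1$, the type's expected payment is at most
\[
wx(w)+\E[M]-\E[M\one_{A_w}]-u(w)\le\Delta+wx(w)+q(w)-u(w).
\]
By Lemma~\ref{lem:screen}, these types contribute at most $\Delta\,\Prb[\theta<0]+\E[\Pi_K(-X_1)]$. The first term is at most $2\,\OPT_{\cat}$ by Theorem~\ref{thm:half}.

For the second term, sell reports on the default only. The best other option is worth $\theta'=\max\{\theta,\mu_2,\dots,\mu_n\}\in[\theta,0]$. Subtracting $X_1$ from both payoffs changes no decision, and leaves a choice between $0$ and $\theta'+Z$. Use a descending series for $Z$ with cutoff $-\max K$ and the monopoly charge. By Lemma~\ref{lem:desc}, the buyer is charged whenever $Z$ is offered and $\theta'\ge s(Z)$. As $\theta'\ge\theta$, revenue is at least $\E[\Pi_K(Z)]$.

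The three terms sum to at most $4\,\OPT_{\cat}$.
\end{proof}

\subsection{Independent private tastes}

For each type we single out one alternative. Static fees cover its contribution to revenue, and the access fee covers the value of all the others.

\begin{proof}[Proof of Theorem~\ref{thm:tastes}]
For $S\subseteq[n]=\{1,\dots,n\}$, let $W_S(\theta)=\E_X[\max_{j\in S}(\theta_j+X_j)^+]$, with $W_\varnothing=0$. This is monotone and subadditive in $S$, and it depends only on the tastes in $S$. Write $W_{-i}=W_{[n]\setminus\{i\}}$. Let $i(\theta)$ be the least index minimizing $W_{-i}(\theta)$, and let $N(\theta)$ be the minimum. Let $\Pi_j$ and $s_j$ be the monopoly revenue and maximizer for $w=\theta_j$, with $K$ its whole support. Choose $T\ge0$ such that
\[
T=\sum_j\E[\Pi_j(X_j-T)].
\]
A solution exists because the right side is continuous, nonnegative, and nonincreasing in $T$.

\emph{An upper bound.} Fix a mechanism. Let $x_j(\theta)$ be the probability that type $\theta$ selects $j$, let $q_j(\theta)=\E[X_j\one\{\theta\text{ selects }j\}]$, and let $U(\theta)\ge0$ be its utility. With $i=i(\theta)$, its expected payment is
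\[
\sum_j\bigl(\theta_jx_j(\theta)+q_j(\theta)\bigr)-U(\theta)\le\bigl(\theta_ix_i(\theta)+q_i(\theta)-U(\theta)\bigr)+N(\theta).
\]
Fix $i$ and $\theta_{-i}$, and apply Lemma~\ref{lem:screen} with $w=\theta_i$, $Z=X_i$, and $K=\{\theta_i:i(\theta)=i\}$. The bracketed terms on the right contribute at most
\[
\E[\Pi_K(X_i)]\le T\,\Prb[\theta_i\in K]+\E[\Pi_i(X_i-T)].
\]
Averaging over $\theta_{-i}$ and summing over $i$ gives $\OPT_{\mech}\le2T+\E[N]$.

\emph{Static fees earn $T$.} Give $j$ a descending series that offers the points $x$ with $\Pi_j(x-T)>0$, at charge $x+s_j(x-T)>T$. Its cutoff is $T-\max\theta_j\ge\mu_j$, and Lemma~\ref{lem:desc} applies with $b=0$. Call $j$ \emph{acceptable} if $X_j$ is offered and $\theta_j\ge s_j(X_j-T)$. These events are independent. Whenever some alternative is acceptable, the buyer is charged for one such alternative. The excess of $j$'s charge over $T$, on the event that $j$ is acceptable, has expectation $\E[\Pi_j(X_j-T)]$. Count this excess only when no other alternative is acceptable. If $\beta$ is the probability that none is acceptable, revenue is at least
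\[
T(1-\beta)+\beta\sum_j\E[\Pi_j(X_j-T)]=T.
\]

\emph{The access fee earns $\E[N]/4$.} We use a stopping argument in the manner of Hoffmann-J{\o}rgensen~\cite{hj}. Fix $a>0$. If $N\ge2a$, there is a first index $k$ with $W_{[k]}\ge a$, and subadditivity gives
\[
W_{\{k+1,\dots,n\}}\ge W_{-k}-W_{[k-1]}\ge a.
\]
The event that $k$ is this first index depends only on $\theta_1,\dots,\theta_k$. Independence and monotonicity now give
\[
\Prb[N\ge2a]\le\Prb[W_{[n]}\ge a]^2\le\min\{1,\OPT_{\acc}/a\}^2,
\]
because $W_{[n]}$ is the buyer's willingness to pay for full information. Hence $\E[N]=2\int_0^\infty\Prb[N\ge2a]\,da\le4\,\OPT_{\acc}$.
\end{proof}

\section{The revenue gap for correlated values}
\label{sec:corr}

We return to a buyer without private information and allow any joint law for the values.

\begin{theorem}[Design does not remove the gap under correlation]
\label{thm:corr}
For every $n\ge2$, the suprema over correlated instances with $\Delta>0$ satisfy
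\[
\ln n\le\sup\frac{\Delta}{\OPT_1}\le1+\ln n,
\qquad
\frac{\ln n}{9}\le\sup\frac{\Delta}{\OPT_{\cat}}\le1+\ln n.
\]
The lower bounds hold with a deterministic default and exchangeable two-point challengers.
\end{theorem}

\begin{proof}
The upper bounds follow from the demand-integral argument of~\cite[Section~5.1]{zlw}, which does not use independence. We recall it. At a common fee $p$ for exact reports, buyer utility is convex in $p$, and its slope is minus the expected number $Q(p)$ of purchases. So $\Delta=\int_0^\infty Q(p)\,dp$. If $R_*$ is the best common-fee revenue, then $Q(p)\le\min\{n,R_*/p\}$. Moreover $Q(p)=0$ for $p>R_*$, since a buyer who starts searching pays at least $p$. Integration gives $\Delta\le R_*(1+\ln n)$.

\emph{The instance.} Fix $\alpha\in(0,1)$, and draw $\rho\in[0,1]$ with $\Prb[\rho\le r]=r^\alpha$. Let $X_1=0$. Given $\rho$, each challenger is independently \emph{good}, with value $1$, with probability $\rho$. Otherwise it is \emph{bad}, with value $-1$. The challengers have negative means. With $H_{n-1}=\sum_{k<n}1/k\ge\ln n$, we have, as $\alpha\to0$,
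\[
\Delta=1-\E[(1-\rho)^{n-1}]=1-\prod_{k=1}^{n-1}\frac{k}{k+\alpha}=\alpha H_{n-1}+O(\alpha^2).
\]
Fix a catalog, discarding any reports on the deterministic default, and fix a seller-favorable optimal policy $\pi$. Let $\gamma$ be the probability that $\pi$ selects a good challenger. Let $\Lambda$ be its expected payment plus the probability that it selects a bad challenger. Its utility is $\gamma-\Lambda$, and revenue is at most $\Lambda$. It suffices to show that $\Lambda\le\alpha/(1-\alpha)$ with one report per alternative and $\Lambda\le9\alpha/(1-\alpha)$ in general.

\emph{Thinning.} For $\delta\in(0,1)$, a \emph{$\delta$-copy} of $\pi$ marks each challenger independently with probability $\delta$ and then runs $\pi$. It buys the requested reports on marked challengers. It generates the others itself, as if those challengers were bad. If $\pi$ selects an unmarked challenger, the copy takes the default.

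In this simulation, a challenger is good when it is both marked and truly good. So $\pi$ faces the same model with $\delta\rho$ in place of $\rho$. The law of $\delta\rho$ is that of $\rho$ conditioned on $\rho\le\delta$, an event of probability $\delta^\alpha$. Consequently,
\begin{equation}
\Prb[\text{the copy selects a good challenger}]\ge\gamma-(1-\delta^\alpha)\ge\gamma-\alpha\ln(1/\delta).
\label{eq:good}
\end{equation}
For the same reason, the simulated payment plus the simulated probability of a bad selection is at most $\delta^{-\alpha}\Lambda$ in expectation. Condition on $\rho$, the simulated values, and all simulated reports. A challenger that is bad in the simulation is then marked with probability $\delta(1-\rho)/(1-\delta\rho)\le\delta$. Thus the copy satisfies
\begin{equation}
\E[\text{fees paid on bad challengers}]+\Prb[\text{it selects a bad challenger}]\le\delta^{1-\alpha}\Lambda.
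\label{eq:bad}
\end{equation}

\emph{One report per alternative.} Here a challenger's mark is independent of whether its report is requested. So~\eqref{eq:bad} holds with all fees included. Optimality of $\pi$ gives $\gamma-\Lambda\ge\gamma-(1-\delta^\alpha)-\delta^{1-\alpha}\Lambda$. Hence $\Lambda\le(1-\delta^\alpha)/(1-\delta^{1-\alpha})$, which tends to $\alpha/(1-\alpha)$ as $\delta\to1$.

\emph{Arbitrary catalogs.} Later reports may now concentrate their fees on good challengers. The buyer avoids those fees by stopping once he is confident. Put $\varepsilon_k=2^{-k-1}$, and define $\delta_k$ by $\delta_k^{1-\alpha}=\varepsilon_k^2$. Consider a policy with stages $k=m,m-1,\dots,1$. Stage $k$ runs a $\delta_k$-copy with fresh coins, reusing any reports already bought, but does not carry out the copy's final selection. Before each purchase and at the end of the stage, the policy checks whether some challenger has true posterior probability at most $\varepsilon_k$ of being bad. If so, it \emph{halts} and selects that challenger. If it never halts, it takes the default.

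Let $f_k$ be the expected payment in stage $k$. Let $b_k$ be the probability that stage $k$ finishes without a halt and its copy would select a good challenger. Every purchase or selection counted here concerns a challenger that is bad with posterior probability above $\varepsilon_k$. By~\eqref{eq:bad},
\[
f_k+b_k\le\varepsilon_k^2\Lambda/\varepsilon_k=\varepsilon_k\Lambda.
\]
The outcome of each copy is a function of the reports and its own coins, so it is defined whether or not its stage is reached. If the stage-$k$ copy would select a good challenger, then either the event defining $b_k$ occurs or the policy halts in a stage of index at least $k$. By~\eqref{eq:good}, the probability $P_k$ of such a halt is at least $\gamma-\alpha\ln(1/\delta_k)-b_k$.

A halt in stage $k$ gives expected value at least $1-2\varepsilon_k=\sum_{j=1}^k2^{-j}$. The policy's utility is therefore at least
\[
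\sum_{k=1}^m\bigl(2^{-k}P_k-f_k\bigr)
\ge(1-2^{-m})\gamma-\frac{\alpha\ln4}{1-\alpha}\sum_{k\ge1}(k+1)2^{-k}-\Lambda\sum_{k\ge1}\varepsilon_k.
\]
The last two sums equal $3$ and $1/2$. This utility cannot exceed $\gamma-\Lambda$. Letting $m\to\infty$ gives $\Lambda\le(6\ln4)\,\alpha/(1-\alpha)\le9\alpha/(1-\alpha)$.
\end{proof}

\section{Discussion and conclusion}
\label{sec:discussion}

For independent values, the logarithmic cost of static fees comes from the requirement that reports be exact. A seller who controls disclosure earns a constant share of the surplus with one report per alternative, and earns all of it for identical priors with several. Static fees on designed reports also approximate optimal mechanisms when preferences are private. Under correlation the logarithmic cost survives every design.

We have not determined the best constants for general independent priors. The worst-case share lies in $[1/3,\Gamma]$ with one report per alternative and in $[1/2,1)$ with arbitrary catalogs. Theorem~\ref{thm:tastes} assumes that the outside option is every type's default, and we do not know which simple mechanisms suffice when private tastes determine the default. It would also be useful to identify forms of limited correlation that preserve a constant share.

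\begin{thebibliography}{99}
\small
\bibitem{bilw} M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. \emph{J. ACM}, 67(4), 2020.
\bibitem{bkp} M.~Babaioff, R.~Kleinberg, and R.~Paes Leme. Optimal mechanisms for selling information. In \emph{EC}, 2012.
\bibitem{bbs} D.~Bergemann, A.~Bonatti, and A.~Smolin. The design and price of information. \emph{American Economic Review}, 108(1), 2018.
\bibitem{bcvz} D.~Bergemann, Y.~Cai, G.~Velegkas, and M.~Zhao. Is selling complete information (approximately) optimal? In \emph{EC}, 2022.
\bibitem{bk} H.~Beyhaghi and R.~Kleinberg. Pandora's problem with nonobligatory inspection. In \emph{EC}, 2019.
\bibitem{cdw} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.
\bibitem{ccdh} S.~Chawla, D.~Christou, T.~Dang, and Z.~Huang. Pricing Pandora's boxes: Revenue maximization in sequential information acquisition. arXiv:2607.23359, 2026.
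\bibitem{chms} S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.
\bibitem{doval} L.~Doval. Whether or not to open Pandora's box. \emph{Journal of Economic Theory}, 175, 2018.
\bibitem{dfqw} Z.~Du, H.~Fu, Y.~Qin, and Z.~Wang. Algorithmic information design for searchers with uncertain alternatives. arXiv:2606.03527, 2026.
\bibitem{es} P.~Es\H{o} and B.~Szentes. The price of advice. \emph{RAND Journal of Economics}, 38(4), 2007.
\bibitem{fll} H.~Fu, J.~Li, and D.~Liu. Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. In \emph{STOC}, 2023.
\bibitem{hls} N.~Haghpanah, X.~Lin, and R.~Siegel. Selling evidence bit by bit. arXiv:2610.30563, 2026.
\bibitem{hill} T.~P. Hill. Prophet inequalities and order selection in optimal stopping problems. \emph{Proc. Amer. Math. Soc.}, 88(1), 1983.
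\bibitem{hk} T.~P. Hill and R.~P. Kertz. Comparisons of stop rule and supremum expectations of i.i.d. random variables. \emph{Annals of Probability}, 10(2), 1982.
\bibitem{hj} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Mathematica}, 52, 1974.
\bibitem{hs} J.~H\"orner and A.~Skrzypacz. Selling information. \emph{Journal of Political Economy}, 124(6), 2016.
\bibitem{kertz} R.~P. Kertz. Stop rule and supremum expectations of i.i.d. random variables: A complete comparison by conjugate duality. \emph{Journal of Multivariate Analysis}, 19(1), 1986.
\bibitem{kww} R.~Kleinberg, B.~Waggoner, and E.~G. Weyl. Descending price optimally coordinates search. In \emph{EC}, 2016.
\bibitem{lsx} S.~Liu, W.~Shen, and H.~Xu. Optimal pricing of information. In \emph{EC}, 2021.
\bibitem{mmp} T.~Mekonnen, Z.~Murra-Anton, and B.~Pakzad-Hurson. Persuaded search. arXiv:2303.13409, 2023.
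\bibitem{mr} M.~Mussa and S.~Rosen. Monopoly and product quality. \emph{Journal of Economic Theory}, 18(2), 1978.
\bibitem{pt} B.~Peng and Z.~G. Tang. Order-selection prophet inequality goes i.i.d. arXiv:2610.34892, 2026.
\bibitem{rw} A.~Rubinstein and S.~M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. In \emph{EC}, 2015.
\bibitem{sc} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 12(4), 1984.
\bibitem{ss} H.~Sato and R.~Shirakawa. Feasible search behavior. arXiv:2609.16431, 2026.
\bibitem{sharp1} The sharp order-selection prophet inequality. arXiv:2612.23684, 2026.
\bibitem{sharp2} The sharp free-order prophet inequality. arXiv:2612.26700, 2026.
\bibitem{weitzman} M.~L. Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3), 1979.
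\bibitem{zlw} S.~Zhang, B.~Liu, and Z.~Wang. Pricing information in search with nonobligatory inspection. arXiv:2610.34369, 2026.
\end{thebibliography}

\appendix

\section{Model details}
\label{app:model}

\paragraph{Ties.}
Let $\pi$ be optimal at given fees, and let $\pi'$ be any optimal policy after all fees are multiplied by $1-\varepsilon$. Adding the two optimality inequalities shows that $\pi'$ would pay at least as much as $\pi$ at the original fees. The discounted catalog thus earns at least a $1-\varepsilon$ share of the original revenue under every tie-breaking rule.

\paragraph{General priors.}
For independent finite-mean priors, let $X_i'$ be the conditional mean of $X_i$ given a finite partition of the line, the same for all $i$. If reports depend only on $X_i'$ and the seed, the buyer faces exactly the instance with values $X_i'$. Means are unchanged, identical priors stay identical, and the surplus falls by at most $\sum_i\E|X_i-X_i'|$, which can be made arbitrarily small. Hence the bounds on $\OPT_1$ and $\OPT_{\cat}$ from Theorems~\ref{thm:third}, \ref{thm:full}, and~\ref{thm:half} hold for all finite-mean priors.

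\begin{lemma}[Series are catalogs]
\label{lem:order}
For any collection of series with fees, there is a catalog with the same fees in which every optimal policy for the series remains feasible and optimal.
\end{lemma}

\begin{proof}
Fix an alternative, and encode its test results $M_1,\dots,M_k$ in a finite cyclic group. Add independent uniform keys $K_{s,r}$, for $s<r$, to its seed. Report $r$ consists of $M_r+\sum_{s<r}K_{s,r}$ together with the keys $K_{r,r'}$ for $r'>r$. Reports bought in order can be decoded, so every policy for the series is feasible.

Suppose $s$ is the first report that the buyer does not own. In each owned report $r>s$, the result is masked by $K_{s,r}$, which appears in no other owned report. The joint law of the owned reports, given the value and all test results, therefore depends only on $M_1,\dots,M_{s-1}$. A buyer facing the series can thus simulate any catalog policy. He buys the tests in the longest owned prefix and draws each newly requested report from its conditional law. This costs no more and gives the same expected selected value. So the optimal utilities agree.
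\end{proof}

\section{Limits of surplus extraction}
\label{app:limits}

\begin{proof}[Proof of Proposition~\ref{prop:stopping}]
Let $G$ be the optimal order-selection value. Rejected rewards are independent of unseen ones. Backward induction on the set of unseen rewards therefore shows that adaptive orders do not help~\cite{hill}, and that an optimal rule uses a fixed order and accepts $j$ when $X_j>\tau_j$, for thresholds $\tau_j\ge0$. Lemma~\ref{lem:pass} with this order and these thresholds earns $G$.

Conversely, fix one report per challenger, with fee $p_j$ and posterior mean $\hat X_j$. A missing report counts as free and uninformative. Define $g_j$ by $\E[(\hat X_j-g_j)^+]=p_j$ if $p_j>0$, and set $g_j=\infty$ otherwise. The default dominates every blind choice, so this is Weitzman's problem. Its optimal utility is $\E[\kappa]$, where $\kappa=\max\{0,\max_j\min\{\hat X_j,g_j\}\}$~\cite{weitzman,kww}. The utility of any policy is the expectation of
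\[
(\text{selected posterior mean})-\sum_{j\text{ inspected}}(\hat X_j-g_j)^+,
\]
and this quantity never exceeds $\kappa$. For an optimal policy it equals $\kappa$ almost surely. If an inspected $j$ has $\hat X_j>g_j$, equality forces $j$ to be selected and $g_j=\kappa\ge0$. There is thus at most one such index $J$. Counting zero when there is none, revenue is
\[
\E[\hat X_J-g_J]\le\E[\hat X_J]=\E[X_J].
\]
A gambler who observes the values can generate the reports, follow the policy, and accept $J$ when it is inspected. Hence revenue is at most $G$.

Here $\Delta=\E[\max_jX_j^+]$, so the order-selection prophet inequality gives $G\ge\Gamma\Delta$. For tightness, take finite-support nonnegative rewards with ratio close to $\Gamma$. In each, move a small probability to a value negative enough to make the mean nonpositive. This changes the ratio for the positive parts arbitrarily little.
\end{proof}

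\begin{proof}[Proof of Proposition~\ref{prop:nofull}]
We do not normalize the means. Let $X_1$ be $2$ with probability $0.9$ and $0$ otherwise. Let $X_2$ be $1$ with probability $0.9$ and $3$ otherwise. Then $\mu_1=1.8$, $\mu_2=1.2$, and $\Delta=0.21$.

Suppose a sequence of catalogs has revenue tending to $\Delta$. Then buyer utility tends to $1.8$. At each of the four value profiles, the optimal policy selects the better alternative with probability tending to one. Let $C_2$ be its expected spending on alternative $2$ given $X_1=2$, and let $C_1$ be its expected spending on alternative $1$ given $X_2=1$.

The buyer can run this policy while generating the reports on alternative $1$ himself, as if $X_1=2$. This costs $C_2$ and gives expected value $0.1\cdot3+0.9\cdot1.8-o(1)=1.92-o(1)$. Hence $C_2\ge0.12-o(1)$. Likewise, generating the reports on alternative $2$ as if $X_2=1$ costs $C_1$ and gives $0.9\cdot2+0.1\cdot1.2-o(1)=1.92-o(1)$. Hence $C_1\ge0.12-o(1)$. Revenue is at least $0.9(C_1+C_2)\ge0.216-o(1)$, which contradicts the upper bound $\Delta$.
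\end{proof}

\section{Proof of the one-parameter bound}
\label{app:screen}

\begin{proof}[Proof of Lemma~\ref{lem:screen}]
Adding the hypothesis for $(s,s')$ and $(s',s)$ shows that $x$ is nondecreasing on $K$. Let $\zeta$ be the nonincreasing quantile function of $Z$ on $(0,1)$, so that $q(s)\le\int_0^{x(s)}\zeta(r)\,dr$. For $0<r\le\max_Kx$, let $\sigma(r)$ be the least $s\in K$ with $x(s)\ge r$. Write $K=\{s_1<\dots<s_m\}$. Chaining the hypothesis from $u(s_1)\ge0$ gives
\[
u(s_k)\ge\sum_{l<k}(s_{l+1}-s_l)x(s_l)=\int_0^{x(s_k)}\bigl(s_k-\sigma(r)\bigr)\,dr.
\]
Thus $sx(s)+q(s)-u(s)\le\int_0^{x(s)}(\sigma(r)+\zeta(r))\,dr$ for each $s\in K$. Weight these inequalities by $\Prb[w=s]$ and sum. Since $x(s)\ge r$ exactly when $s\ge\sigma(r)$, the total is at most
\[
\int_0^{\max_Kx}\bigl(\sigma(r)+\zeta(r)\bigr)\,\Prb[w\in K,\ w\ge\sigma(r)]\,dr
\le\int_0^1\Pi_K(\zeta(r))\,dr=\E[\Pi_K(Z)].\qedhere
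\]
\end{proof}

\end{document}
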